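# Sharp thresholds for the existence of the maximum likelihood estimator in the hypergraph β-model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the β-model on $n$ vertices, $m$ groups of size $k$ are tested, with success probabilities in $[\epsilon,1-\epsilon]$. Vojnović and Wang showed that the maximum likelihood estimator (MLE) exists once $\epsilon m$ exceeds about $2^{k-1}n\log n$, and left open whether $(n/k)\log n$ suffices. We determine the threshold for all $2\le k=o(n)$. For complete designs it is $\epsilon m=(n/k)\log n$. For random designs and fixed $\epsilon$ it is
$$m=\max\Big\{\frac{n\log n}{\epsilon k},\ \frac{n}{\kappa(\epsilon)}\Big\},$$
where $\kappa$ is the Candès–Sur constant of Gaussian logistic regression. This follows from a hitting-time theorem that holds for each individual parameter. We also show that, in any logistic regression, non-existence of the MLE is at most twice as likely as rank deficiency of a suitable random subsample of the design.

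## 1. Introduction

### The model

Experiment $j$ tests a $k$-set $S_j\subseteq[n]$ with incidence vector $x_j$. The design matrix $X$ has rows $x_j^\top$. Given the design, the outcomes $y_j\in\{\pm1\}$ are independent, and $y_j=1$ (success) with probability $p_{S_j}=\sigma(x_j^\top\beta)$. Here $\sigma$ is the logistic function and $\beta\in\mathbb R^n$.

For $\epsilon\in(0,1/2]$, we call $\beta$ *admissible* if $p_S\in[\epsilon,1-\epsilon]$ for every $k$-set $S$. The *homogeneous* parameter has $p_S\equiv\epsilon$. A *complete design* tests every $k$-set at least $r$ times, and is *balanced* if it tests each exactly $r$ times. For complete designs we put $m=r\binom nk$. In the *random design*, $S_1,\dots,S_m$ are independent and uniform.

We say that *the MLE exists* if the likelihood has a unique maximizer in $\mathbb R^n$. By the separation criterion ([AA]; [VW, Proposition 2.3]), this holds if and only if the cone
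$$\mathcal K=\{\alpha\in\mathbb R^n:\ y_jx_j^\top\alpha\ge0\text{ for all }j\}$$
equals $\{0\}$. "Whp" means with probability tending to one as $n\to\infty$. Asymptotic statements about admissible parameters hold along every sequence of such parameters.

### Previous results

The best existence conditions I know of are due to Vojnović and Wang [VW, Theorems 3.8 and 5.4], who improved earlier conditions quadratic in $1/\epsilon$ [RPF]. For both designs and $n\ge 2k$, they show that the MLE exists with probability at least $1-n^{-a}$ if
$$\epsilon m\ \ge\ \frac{k\binom nk\big((1+a)\log n+3\big)}{\binom{\lfloor n/2\rfloor-1}{k-1}}.\tag{1}$$
For fixed $k$, the right side is asymptotic to $(1+a)2^{k-1}n\log n$. For $k=2$ they reduce this by a factor of two. Their necessary condition is asymptotically $\epsilon m\ge a(n/k)\log n$.

Building on [FKS], they also show that the random design has full column rank whp if $k=o(n/\log n)$ and $m\ge\max\{n,c(n/k)\log n\}$ with $c>2$. Any $c>1$ suffices when $k=o(\log n)$.

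Their open problems include:

- proving the threshold $\epsilon m=(n/k)\log n$ suggested by their simulations;
- finding existence conditions that depend on $\beta$;
- removing the factor $2$ in the rank condition.

For Gaussian covariates, an intercept, and constant success probability $p$, Candès and Sur [CS] found the existence threshold $m=n/\kappa(p)$, where
$$\kappa(p)=\min_{t\in\mathbb R}\mathbb E(Z-t\xi)_+^2 .$$
Here $Z\sim N(0,1)$, and $\xi$ is an independent sign with $\mathbb P(\xi=1)=p$. The function $\kappa$ is positive, concave and symmetric about $1/2$, with $\kappa(1/2)=1/2$. Tikhomirov [Ti] obtained the threshold $2n$ for i.i.d. symmetric entries with bounded subgaussian moment. Neither result covers sparse incidence vectors.

### New results

**Theorem 1 (arbitrary designs).** Let $x_1,\dots,x_m\in\mathbb R^n$ be arbitrary, and let $y_j$ be independent signs with $\mathbb P(y_j=1)\in[\epsilon_j,1-\epsilon_j]$. Let $R\subseteq[m]$ contain each $j$ independently with probability $\epsilon_j$. Then
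$$\mathbb P(\mathcal K\ne\{0\})\le2\,\mathbb P\big(\operatorname{span}\{x_j:j\in R\}\ne\mathbb R^n\big).$$

The constant $2$ is attained when $n=1$, $x_j=1$ and $\epsilon_j=1/2$.

**Theorem 2 (finite samples).** Let $2\le k\le n/2$ and $q=\min\{k/n,1/3\}$. For complete and random designs and every admissible $\beta$,
$$\mathbb P(\text{no MLE})\le\frac2q\exp\Big(-q\big(\epsilon m-\tfrac54n\big)\Big).$$
In particular, if $n\ge3k$, the MLE exists with probability at least $1-n^{-a}$ when
$$\epsilon m\ge(1+a)\frac nk\log n+\frac54n .$$

For fixed $k$ this improves (1) by a factor asymptotic to $k2^{k-1}$. For complete designs the term $\frac54n$ can be dropped asymptotically, and the constant $1+a$ is optimal.

**Theorem 3 (complete designs).** Let $2\le k=o(n)$, and let $\epsilon$ and $r$ depend arbitrarily on $n$. Put $\Lambda=\epsilon r\binom{n-1}{k-1}=\epsilon mk/n$, and fix $c>0$.

(a) If $c>1$ and $\Lambda\ge c\log n$, then $\mathbb P(\text{no MLE})\le n^{1-c+o(1)}$ for every admissible $\beta$.

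(b) Take the balanced design and the homogeneous parameter. If $c>1$ and $\Lambda\sim c\log n$, then $\mathbb P(\text{no MLE})=n^{1-c+o(1)}$. If $c<1$ and $\Lambda\le c\log n$, then whp there is no MLE.

For random designs a second obstruction appears. Reveal the experiments one at a time. Let $T$ be the first time the MLE exists, and let $T_1$ be the first time every vertex has both a success and a failure. Clearly $T\ge T_1$.

**Theorem 4 (random designs).** Fix $\epsilon$ and $\delta\in(0,1)$. Let $2\le k=o(n)$, let $\beta$ be admissible, and let $\bar p$ be the average of $p_S$ over all $k$-sets. Then whp
$$\max\Big\{T_1,\frac{(1-\delta)n}{\kappa(\bar p)}\Big\}\ \le\ T\ \le\ \max\Big\{T_1,\frac{(1+\delta)n}{\kappa(\bar p)}\Big\}.$$

**Theorem 5 (rank).** Fix $\delta>0$ and let $2\le k=o(n)$. Let $T_{\rm cov}$ be the first time every vertex has been tested. Whp the random design has rank $n$ by time $\max\{T_{\rm cov},(1+\delta)n\}$.

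**Corollary 6.** Consider the random design with $2\le k=o(n)$, and fix $\delta\in(0,1)$.

(a) Fix $\epsilon$ and put $m^*=\max\{n\log n/(\epsilon k),\ n/\kappa(\epsilon)\}$. If $m\ge(1+\delta)m^*$, the MLE exists whp for every admissible $\beta$. If $m\le(1-\delta)m^*$, whp it does not exist for the homogeneous parameter.

(b) Let $\epsilon$ depend arbitrarily on $n$. If $\epsilon m\ge(1+\delta)\max\{n,(n/k)\log n\}$, the MLE exists whp for every admissible $\beta$. If $\epsilon m\le(1-\delta)(n/k)\log n$, whp it does not exist for the homogeneous parameter.

(c) If $m\ge\max\{n,(1+\delta)(n/k)\log n\}$, then whp $X$ has rank $n$.

Thus the threshold suggested in [VW] is correct for all $k\le\log n$ and all $\epsilon$. For fixed $\epsilon$ it remains correct up to $k\sim(\kappa(\epsilon)/\epsilon)\log n$, and it fails beyond that point. Part (c) removes the factor $2$.

One regime with $k=o(n)$ is not settled here: random designs with both $k>\log n$ and $\epsilon\to0$. There we have only the two bounds in (b).

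## 2. Tools

Let $x$ be the incidence vector of a uniform $k$-set, and put $\bar x=x-\frac kn\mathbf 1$.

**Pairing.** As in [FKS], we can generate $x$ by drawing $k$ disjoint random pairs of vertices and keeping one vertex from each pair by a fair coin.

**Exponential moments.** Sampling with replacement dominates sampling without replacement in the convex order [Ho]. Since $e^z\le1+z+z^2$ for $|z|\le1$, this gives
$$\mathbb E e^{\bar x^\top\alpha}\le\exp(k\|\alpha\|_2^2/n)\qquad\text{if }\|\alpha\|_\infty\le\tfrac12.\tag{2}$$

**Coverage.** Let $k=o(n)$ and fix $c<1$. Then whp $N\le c(n/k)\log n$ independent uniform $k$-sets miss some vertex. Indeed, the number of missed vertices has mean $n(1-k/n)^N\to\infty$, and its summands are negatively correlated, so Chebyshev's inequality applies.

The next lemma is the standard compression bound; see [CC].

**Lemma 7.** Let $D$ be a polyhedron of dimension at most $d$. Let $H_1,\dots,H_N$ be i.i.d. random polyhedra, where $N\ge d$. If $\mathbb P(\alpha\in H_1)\le\rho$ for all $\alpha\in D$, then
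$$\mathbb P(D\cap H_1\cap\dots\cap H_N\ne\emptyset)\le\binom Nd\rho^{N-d}.$$

*Proof.* Suppose the intersection is nonempty, and let $\alpha_*$ be its point of least norm. Apply Helly's theorem, in the affine hull of $D$, to the sets $D\cap H_j$ and $D\cap\{\|\alpha\|_2<\|\alpha_*\|_2\}$. It shows that $\alpha_*$ is the least-norm point of $D\cap\bigcap_{j\in I}H_j$ for some $I$ of size $d$. For fixed $I$, that point is independent of the other $N-d$ sets. Take a union bound over $I$. ∎

## 3. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** We replace one element at a time, as in McDiarmid's comparison of random graphs and digraphs [M]. Take $R$ independent of the signs. Put $C_j=\mathbb R_{\ge0}\,y_jx_j$. Put $L_j=\mathbb Rx_j$ if $j\in R$, and $L_j=\{0\}$ otherwise.

For any fixed $z\in\mathbb R^n$ and $C\subseteq\mathbb R^n$,
$$\mathbb P(z\in C+C_j)\ge\mathbb P(z\in C+L_j).$$
Indeed, both sides are $1$ if $z\in C$, and both are $0$ if $z\notin C+\mathbb Rx_j$. In the remaining case the right side is $\epsilon_j$, and at least one of the two values of $y_j$ puts $z$ in $C+C_j$.

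Apply this for $j=1,\dots,m$ in turn, conditioning each time on the other summands. We obtain
$$\mathbb P\Big(z\in\sum_jC_j\Big)\ge\mathbb P\big(z\in\operatorname{span}\{x_j:j\in R\}\big).\tag{3}$$

Choose $z$ outside every proper subspace spanned by some of the $x_j$. Suppose that both $z$ and $-z$ lie in $\sum_jC_j$, and let $\alpha\in\mathcal K$. Then $\alpha^\top z=0$. Write $z=\sum_jw_jy_jx_j$ with $w_j\ge0$. Every term of $\sum_jw_jy_jx_j^\top\alpha=0$ is nonnegative, so $\alpha\perp x_j$ whenever $w_j>0$. By the choice of $z$, these $x_j$ span $\mathbb R^n$. Hence $\alpha=0$. The theorem follows from (3) applied to $z$ and to $-z$. ∎

**Lemma 8.** In the setting of Theorem 2, put $\rho=1-q$ and $f(d)=\sum_{i=0}^{d-1}\rho^{-i}$. Every fixed subspace $W$ of dimension $d$ satisfies
$$\mathbb P(\mathcal K\cap W\ne\{0\})\le2f(d)e^{-q\epsilon m}.$$

*Proof.* Let $M(t)$ be the largest number of $0$–$1$ vectors of weight $k$ in a $t$-dimensional subspace of $\mathbb R^n$. For $k\le n/2$, Ahlswede, Aydinian and Khachatrian [AAK] proved that
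$$M(t)=\begin{cases}\binom tk,&2k\le t\le n,\\[2pt] \binom{2(t-k)}{t-k}2^{2k-t},&k+1\le t\le2k,\\[2pt] 2^{t-1},&1\le t\le k+1.\end{cases}$$
The ratio $M(t-1)/M(t)$ equals $1-k/t$ for $t>2k$. It equals $i/(2i-1)\le2/3$ for $i=t-k\in[2,k]$, and is at most $1/2$ otherwise. All these ratios are at most $\rho$. So $x$ is orthogonal to a given $d$-dimensional subspace with probability at most $\rho^d$.

Let $d_N$ be the dimension of the subspace of $W$ orthogonal to $N$ independent copies of $x$. Given $d_N=i\ge1$, the next copy lowers the dimension with probability at least $1-\rho^i$. Also
$$(1-\rho^i)\big(f(i)-f(i-1)\big)=(1-\rho)f(i).$$
Hence $\mathbb Ef(d_{N+1})\le\rho\,\mathbb Ef(d_N)$, and so $\mathbb P(d_N\ge1)\le f(d)\rho^N$.

Condition on the design, and apply Theorem 1 to the projections of the $x_j$ onto $W$, with $\epsilon_j=\epsilon$.

- In the random design, the retained rows are $N\sim\operatorname{Bin}(m,\epsilon)$ independent copies of $x$.
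- In a complete design, each $k$-set is retained independently with probability at least $1-e^{-\epsilon r}$. The retained family therefore dominates the set of values of $N\sim\operatorname{Poisson}(\epsilon m)$ independent copies of $x$.

In both cases $\mathbb E\rho^N\le e^{-q\epsilon m}$. ∎

**Proof of Theorem 2.** Take $W=\mathbb R^n$. Since $q\le1/3$, we have $f(n)\le\rho^{-n}/q\le e^{5qn/4}/q$. If $n\ge3k$, then $2/q=2n/k\le n$, which gives the second statement. ∎

## 4. Proof of Theorem 3

**(a)** Decreasing $\epsilon$ preserves admissibility, so assume $\Lambda=c\log n$. Then $\epsilon\le c\log n/(n-1)\to0$. Fix a small $\delta>0$, and order the vertices so that $\beta_1\ge\dots\ge\beta_n$.

Divide $[0,1]$ into $[0,\delta)$, $[\delta,1-\delta]$ and $(1-\delta,1]$. For large $n$, any $p,p'\in[\epsilon,1-\epsilon]$ in the same interval satisfy
$$p(1-p')\ge(1-\delta)\epsilon.\tag{4}$$

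Say that a $(k-1)$-set $A$ *splits* $i<n$ if $\sigma(\beta_i+\sum_{v\in A}\beta_v)$ and $\sigma(\beta_{i+1}+\sum_{v\in A}\beta_v)$ lie in different intervals. By monotonicity, each $A$ splits at most two indices. Call $i$ *good* if at most $\delta\binom n{k-1}$ sets split it. All but at most $2/\delta$ indices are good.

Let $i$ be good. Since $k=o(n)$, the number of sets $A$ that avoid $\{i,i+1\}$ and do not split $i$ is at least
$$\binom{n-2}{k-1}-\delta\binom n{k-1}\ge(1-2\delta)\binom{n-1}{k-1}.$$
For each such $A$, match $r$ experiments on $A\cup\{i\}$ with $r$ experiments on $A\cup\{i+1\}$. For fixed $i$ these pairs are disjoint. A pair with outcomes $(+,-)$ forces $\alpha_i\ge\alpha_{i+1}$ on $\mathcal K$. A pair with outcomes $(-,+)$ forces the reverse inequality.

By (4), except with probability $2ne^{-(1-3\delta)\Lambda}$, the cone $\mathcal K$ lies in
$$W=\{\alpha:\alpha_i=\alpha_{i+1}\text{ for all good }i\}.$$
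This is a fixed subspace of dimension at most $1+2/\delta$. Lemma 8 gives $\mathbb P(\mathcal K\cap W\ne\{0\})=O_\delta(e^{-\Lambda})$. Since $\delta$ is arbitrary, (a) follows.

**(b)** Again $\epsilon\to0$. If a vertex $v$ has no success, then $-e_v\in\mathcal K$.

Suppose $\Lambda\sim c\log n$ with $c>1$. A given vertex has no success with probability $n^{-c+o(1)}$. Two given vertices both have none with probability $n^{-2c+o(1)}$, because $\binom{n-2}{k-2}=o\big(\binom{n-1}{k-1}\big)$. Bonferroni's inequality and (a) give the first claim.

Suppose $\Lambda\le c\log n$ with $c<1$. The $k$-sets with at least one success are distributed as the values of a Poisson number of independent uniform $k$-sets. The Poisson mean is $m\log\frac1{1-\epsilon}\le(c+o(1))(n/k)\log n$. By the coverage bound, whp these sets miss a vertex. ∎

## 5. Random designs: nearly constant vectors

From now on the design is random and $2\le k=o(n)$. In Sections 5–9, $\epsilon$ is fixed.

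We treat existence and rank together. In the *existence process*, put $H_j=\{\alpha:y_jx_j^\top\alpha\ge0\}$. In the *rank process*, put $H_j=x_j^\perp$ and $\epsilon=1$. In both processes the $H_j$ are i.i.d., and
$$\mathbb P(\alpha\notin H_j)\ge\epsilon\,\mathbb P(x^\top\alpha\ne0).$$
Let $\mathcal K_m=H_1\cap\dots\cap H_m$. Let $T$ be the first $m$ with $\mathcal K_m=\{0\}$, and $T_1$ the first $m$ for which $\mathcal K_m$ contains none of the vectors $\pm e_v$. In the rank process, $T_1=T_{\rm cov}$.

Let $\operatorname{med}(\alpha)$ be the $\lceil n/2\rceil$-th largest coordinate of $\alpha$, and let $s(\alpha)$ be the number of coordinates different from it.

**Proposition 9.** There is $\theta_0=\theta_0(\epsilon)\in(0,1/4)$ with the following property. Suppose that $n\le m_0=O(n)$, and that whp every $\alpha\in\mathcal K_{m_0}$ has $s(\alpha)\le\theta_0m_0$. Then whp $T\le\max\{m_0,T_1\}$.

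*Proof.* **Step 1: choice of a time.** For a vertex $v$ and a sign $\varsigma$, put
$$q_{v,\varsigma}=\mathbb P(\varsigma e_v\notin H_1)\in[\epsilon k/n,\ k/n].$$
Let $N_t$ count the vectors $\varsigma e_v$ in $\mathcal K_t$, so that $\mathbb EN_t=\sum_{v,\varsigma}(1-q_{v,\varsigma})^t$. Fix a large constant $K$. Let $m_K$ be the least $t$ with $\mathbb EN_t\le K$, and put $m=\max\{m_0,m_K\}$. Note that $m_K=O((n/k)\log n)$.

Suppose $m_K>m_0$. Then $k=O(\log n)$. For $u\ne v$,
$$\mathbb P(\varsigma e_u,\ \varsigma'e_v\in H_1)\le(1-q_{u,\varsigma})(1-q_{v,\varsigma'})+k^2/n^2 .$$
Since $m_Kk^2/n^2\to0$, at $t=m_K-1$ we get $\operatorname{Var}N_t\le2\mathbb EN_t+o((\mathbb EN_t)^2)$. By Chebyshev's inequality, $\mathbb P(T_1<m_K)\le2/K+o(1)$.

In all cases, then, $m\le\max\{m_0,T_1\}$ with probability at least $1-2/K-o(1)$. As $K$ is arbitrary, it suffices to prove that whp $T\le\max\{m,T_1\}$.

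Put $\bar d=mk/n$. From $2n(1-k/n)^m\le\mathbb EN_m\le K$ we get $\bar d\ge\frac12\log n$ for large $n$.

**Step 2: reduction to small supports.** Every nonzero $\alpha$ with $s(\alpha)=s$ has a positive multiple in a polyhedron
$$D=\{\mu\mathbf1+z:\ \mu\in M,\ \ z\ge1\text{ on }B_+,\ \ z\le-1\text{ on }B_-,\ \ z=0\text{ elsewhere}\}.$$
Here $B_+$ and $B_-$ are disjoint, $|B_\pm|\le n/2$, and $|B_+|+|B_-|=s$. The set $M$ is $\{0\}$, $[1,\infty)$ or $(-\infty,-1]$, according to the sign of the median. The case $s=0$, $M=\{0\}$ does not occur. There are at most $3\cdot2^s\binom ns$ such polyhedra. Each has dimension at most $s+1$, and at most $s$ if $M=\{0\}$.

Let $A$ be the larger of $B_\pm$, so $s/2\le|A|\le n/2$. In the pairing, a given pair has exactly one vertex in $A$ with probability $\pi\ge s/(2n)$. Two given pairs both do with probability at most $2\pi^2$. By the second moment method, some pair does with probability at least $k\pi/(1+2k\pi)$. If $\alpha\in D$, the coin of that pair changes $x^\top\alpha$. Therefore
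$$\mathbb P(x^\top\alpha\ne0)\ge\tfrac1{12}\min\{1,ks/n\}\qquad(\alpha\in D).\tag{5}$$
If $M\ne\{0\}$ and $ks/n\le1/2$, then with probability at least $1/2$ the $k$-set avoids $B_+\cup B_-$, and then $x^\top\alpha=k\mu\ne0$.

Hence $\mathbb P(x^\top\alpha\ne0)\ge1/24$ on $D$ whenever $M\ne\{0\}$ or $s\ge n/k$. By Lemma 7, the probability that $\mathcal K_m$ meets one of these polyhedra with $s\le\theta_0m$ is at most
$$\sum_{s\le\theta_0m}3\cdot2^s\binom ms\binom m{s+1}e^{-\epsilon m/48}.$$
This tends to zero if $\theta_0$ is small enough in terms of $\epsilon$. This fixes $\theta_0$.

For $M=\{0\}$ and a given $s\le\min\{n/k,\theta_0m\}$, Lemma 7 and (5) give the bound
$$\big(2e^2(m/s)^2e^{-\epsilon\bar d/24}\big)^s .$$
Put $s_1=me^{-\epsilon\bar d/96}$. For $s\ge s_1$ the base is at most $2e^2e^{-\epsilon\bar d/48}=o(1)$, so these bounds sum to $o(1)$.

Since $\mathcal K_m\subseteq\mathcal K_{m_0}$, the hypothesis excludes $s>\theta_0m$. So whp every nonzero vector in $\mathcal K_m$ has median zero and fewer than $s_1$ nonzero coordinates.

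If $s_1\le1$ we are done. Otherwise $k\le\bar d=O(\log n)$. Moreover $s_1\le n^{1-\epsilon/200}$ for large $n$, because $m=O(n\log n)$ and $\bar d\ge\frac12\log n$.

**Step 3: small supports.** Put $m_1=\max\{m,\lceil2n\log n/(\epsilon k)\rceil\}$. By a union bound, $T_1\le m_1$ whp. Call a set $B$ of size $s\le s_1$, with signs $(\varsigma_v)_{v\in B}$, *bad* if both of the following hold:

1. Some $S_j$ with $j\le m_1$ contains two vertices of $B$.
2. For every $i\le m$ with $S_i\cap B=\{v\}$, we have $\varsigma_ve_v\in H_i$.

One experiment violates condition 2 with probability at least $\sum_{v\in B}(q_{v,\varsigma_v}-sk^2/n^2)$. Sum over the index $j$ in condition 1, and use the other experiments for condition 2. This gives
$$\mathbb P(\text{bad})\le\frac{m_1s^2k^2}{n^2}\prod_{v\in B}e^{-(m-1)(q_{v,\varsigma_v}-sk^2/n^2)}\le\frac{m_1s^2k^2}{n^2}\prod_{v\in B}2(1-q_{v,\varsigma_v})^m .$$
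The last step uses $msk^2/n^2=o(1)$ and $mq_{v,\varsigma}^2=o(1)$. Since $\mathbb EN_m\le K$, the expected number of bad signed sets is at most
$$\frac{m_1k^2}{n^2}\sum_{s\ge1}\frac{s^2(2K)^s}{s!}=o(1).$$

Put $t=\max\{m,T_1\}$, so that $t\le m_1$ whp. Suppose $0\ne\alpha\in\mathcal K_t$. Its signed support satisfies condition 2, so it fails condition 1. Each experiment up to time $t$ therefore meets the support in at most one vertex. It follows that $\operatorname{sgn}(\alpha_v)e_v\in\mathcal K_t$ for each $v$ in the support. This contradicts $t\ge T_1$. ∎

For bounded $k$, apply Proposition 9 with $m_0=\lceil n/\theta_0\rceil$, for which the hypothesis is trivial. By the coverage bound, $T_1/n\to\infty$ in probability. So $T=T_1$ whp in both processes, which proves Theorems 4 and 5 for bounded $k$.

Passing to subsequences, **we assume $k\to\infty$ in Sections 6–9.**

## 6. A small-ball bound and the proof of Theorem 5

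Fix $\theta\in(0,1)$, and let $s(\alpha)\ge\theta n$. Put $\alpha^0=\alpha-\operatorname{med}(\alpha)\mathbf1$, and order the vertices by decreasing $|\alpha^0_v|$. Let $J$ consist of the first $\lceil\theta n\rceil$ vertices. Put
$$\tau=\min_{v\in J}|\alpha_v^0|>0,\qquad a_v=\min\{|\alpha^0_v|,\tau\}.$$
Call $\alpha$ *$\theta$-normalized* if $\sum_va_v^2=4n$. This can always be arranged by positive scaling, and it implies $\tau\le2/\sqrt\theta$.

**Lemma 10.** The $\theta$-normalized vectors are covered by at most $16^n$ polyhedra with the following property. For every fixed $c>0$, uniformly over $\alpha$ in these polyhedra,
$$\mathbb P\big(|x^\top\alpha|\le c\sqrt k\big)\le C_0c+o(1).$$
The constant $C_0$ is absolute; in particular, it does not depend on $\theta$.

*Proof.* Put $\nu_v=\lfloor a_v\rfloor$. Then $\|\nu\|_2\ge\sqrt n$, $\|\nu\|_1\le2n$ and $\|\nu\|_\infty\le2/\sqrt\theta$. Let $V_+$ index the $\lceil n/2\rceil$ largest coordinates of $\alpha$, and let $V_-$ be its complement. Then $\alpha$ lies in
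$$D=\{\alpha:\ \alpha_u-\alpha_v\ge\nu_u+\nu_v\text{ for all }u\in V_+,\ v\in V_-\}.$$
There are at most $2^n\binom{3n}n\le16^n$ choices of $(V_+,\nu)$.

Now take any $\alpha\in D$ and use the pairing. If the $i$-th pair $\{u,v\}$ meets both $V_+$ and $V_-$, put $\Delta_i=\nu_u+\nu_v$. Otherwise put $\Delta_i=0$. In both cases $|\alpha_u-\alpha_v|\ge\Delta_i$. Also
$$\mathbb E\Delta_i^2\ge\frac{2\lfloor n/2\rfloor}{n(n-1)}\|\nu\|_2^2\ge1 .$$
The $\Delta_i^2$ are bounded and have covariances $O_\theta(1/n)$. Hence $\sum_i\Delta_i^2\ge k/2$ with probability $1-o(1)$.

We use the following case of the Kolmogorov–Rogozin inequality [R]. Suppose independent summands are each uniform on two points at distance at least $\Delta_i$. Then any interval of length $L\ge\max_i\Delta_i$ contains their sum with probability $O\big(L(\sum_i\Delta_i^2)^{-1/2}\big)$. Apply this conditionally on the pairs, with $L=2c\sqrt k\to\infty$. ∎

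**Proof of Theorem 5.** Put $m_0=\lfloor(1+\delta)n\rfloor$. By Lemmas 7 and 10, the kernel at time $m_0$ contains a vector with $s(\alpha)\ge\theta_0n$ with probability at most
$$16^n2^{m_0}(C_0c+o(1))^{m_0-n}.$$
This tends to zero for small enough $c$. Now apply Proposition 9. ∎

## 7. Comparison with a Gaussian design

We return to the existence process. Passing to a subsequence, assume $\bar p\to p\in[\epsilon,1-\epsilon]$. In Sections 7–9, $m/n\to\lambda\in(0,\infty)$ and $b_j=\bar x_j/\sqrt k$.

**The outcomes are nearly independent of the design.** Admissibility gives $|x^\top\beta|\le a:=\log\frac{1-\epsilon}\epsilon$ for every $k$-set. Put $\beta^0=\beta-\operatorname{med}(\beta)\mathbf1$. The $k$ largest and $k$ smallest coordinates of $\beta^0$ have absolute values summing to at most $2a$. Every other coordinate is therefore at most $2a/k$ in absolute value. Hence
$$\operatorname{Var}(x^\top\beta)\le\frac kn\|\beta^0\|_2^2\le4a^2\Big(\frac kn+\frac1k\Big)\to0,$$
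and so $\mathbb E|p_S-p|\to0$. We can therefore couple the $y_j$ with i.i.d. signs $\xi_j$, independent of the design, so that
$$\mathbb P(\xi_j=1)=p,\qquad\mathbb P(y_j\ne\xi_j)\to0.\tag{6}$$

The next lemma is a Lindeberg-type universality statement, in the spirit of [MS]. Let $\Pi$ be the orthogonal projection onto $\mathbf1^\perp$.

**Lemma 11.** Let $\phi(u)=\max\{-u,-\eta u\}$ with $0<\eta\le1$, or let $\phi(u)=(\gamma-u)_+^6$ with $\gamma>0$. For a fixed positive integer $L$, put
$$F=\min_{(\alpha,t)\in[-L,L]^{n+1}}\frac1m\sum_{j=1}^m\phi\big(y_j(b_j^\top\alpha+t)\big).$$
Define $F^G$ by replacing each $y_j$ with $\xi_j$ and each $b_j$ with an independent $N(0,\Pi/n)$ vector. Then $\mathbb EF-\mathbb EF^G\to0$. The same holds if $F$ is defined with $\xi_j$ in place of $y_j$.

*Proof.* **Discretization.** Round the coordinates of a minimizer independently and without bias to the grid $h\mathbb Z$, where $1/h\in\mathbb N$. In both models $\mathbb E\|b_j\|_2^6=O(1)$. So each argument of $\phi$ changes by an amount with sixth moment $O(h^6)$.

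Restricting the minimum to the grid therefore changes its expectation by $O(h)$. For the first loss this follows from the Lipschitz property. For the second it follows from Minkowski's inequality and $F\le\gamma^6$.

The grid has $e^{O_h(n)}$ points. So the minimum over the grid is within $O_h(1/\vartheta)$ of
$$-\frac1{\vartheta m}\log\sum_{(\alpha,t)}\exp\Big(-\vartheta\sum_j\phi\big(y_j(b_j^\top\alpha+t)\big)\Big).$$
It suffices to compare the expectations of this quantity in the two models, for fixed $h$ and $\vartheta$.

**Replacement.** Replace the $m$ rows one at a time, conditioning on the other rows. It is then enough to show that
$$\mathbb E\log Q,\qquad Q=\int e^{-\vartheta\phi(y(b^\top\alpha+t))}\,d\nu(\alpha,t),$$
differs by $o(1)$ between the two laws of $(b,y)$, uniformly over probability measures $\nu$ on the grid.

Let $Q_M$ be the average of the integrand over $M$ independent samples from $\nu$. By (2), every fixed exponential moment of $b^\top\alpha$ is bounded uniformly on the box. The same is true in the Gaussian model. Hence $\mathbb E(Q-Q_M)^2=O(1/M)$.

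The variables $\log Q$ and $\log Q_M$ are bounded in $L^2$. For the upper tail use $\log Q\le Q$, and for the lower tail use Jensen's inequality. Splitting according to whether $\min\{Q,Q_M\}\ge e^{-K}$ gives
$$\mathbb E|\log Q-\log Q_M|=O(e^KM^{-1/2}+K^{-1}).$$
So it suffices to compare $\mathbb E\log Q_M$ for fixed $M$, along an arbitrary sequence of $M$-tuples $(\alpha^{(i)},t^{(i)})_{i\le M}$.

Pass to a subsequence on which all $t^{(i)}$ and all $\alpha^{(i)\top}\Pi\alpha^{(l)}/n$ converge. The finite-population central limit theorem [Ha] states that $b^\top\alpha\Rightarrow N(0,v)$ when $\|\alpha\|_\infty=O(1)$, $\|\Pi\alpha\|_2^2/n\to v$, $k\to\infty$ and $k=o(n)$. By the Cramér–Wold device and (6), the vector $(y,b^\top\alpha^{(1)},\dots,b^\top\alpha^{(M)})$ has the same limit law in both models. The $L^2$ bound on $\log Q_M$ gives convergence of the expectations. ∎

We also use Gordon's min–max inequality, in the form given in [TOH]. Let $U,V$ be compact, let $\Psi$ be continuous, and let the matrix $G$ and the vectors $g,h$ have independent standard normal entries. Then, for every $c$,
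$$\mathbb P\Big(\min_{u\in U}\max_{v\in V}\big[v^\top Gu+\Psi(u,v)\big]<c\Big)\le2\,\mathbb P\Big(\min_{u\in U}\max_{v\in V}\big[\|u\|_2\,g^\top v+\|v\|_2\,h^\top u+\Psi(u,v)\big]\le c\Big).\tag{7}$$

**Proposition 12.**

(a) If $\lambda\kappa(p)>1$, there is $\eta>0$ such that
$$\min_{w\in[\eta,1]^m}\Big(\Big\|\sum_jw_j\xi_jb_j\Big\|_1+\Big|\sum_jw_j\xi_j\Big|\Big)=o_P(m).$$

(b) If $\lambda\kappa(p)<1$, there are $\gamma,L>0$ such that
$$\min_{(\alpha,t)\in[-L,L]^{n+1}}\sum_j\big(\gamma-y_j(b_j^\top\alpha+t)\big)_+^6=o_P(m).$$

*Proof.* In the Gaussian model, the arguments of $\phi$ form the vector $Ga+t\xi$. Here $a=\Pi\alpha/\sqrt n$, and $G$ is an $m\times n$ standard Gaussian matrix independent of $\xi=(\xi_j)$. We apply (7) conditionally on $\xi$, with $g\in\mathbb R^m$ and $h\in\mathbb R^n$. Let $t_*$ attain the minimum in $\kappa(p)$.

(a) Put $f_0=(Z-t_*\xi_1)_+$. Optimality of $t_*$ gives $\mathbb E\xi_1f_0=0$, and hence $\mathbb EZf_0=\mathbb Ef_0^2=\kappa(p)$.

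Clip $f_0$ to $[1/K,K]$ for a large $K$. Multiply its values on $\{\xi_1=1\}$ by a factor close to $1$ to restore orthogonality to $\xi_1$, and rescale. Since $\lambda\kappa(p)>1$, this gives a function $f=f(Z,\xi_1)$, with values in some interval $[\eta,1]$, such that
$$\mathbb E\xi_1f=0,\qquad\mathbb EZf>\sqrt{\mathbb Ef^2/\lambda}.$$

Use the first loss with $L=1$. Since $\phi(u)=\max_{w\in[\eta,1]}(-wu)$,
$$mF^G\ge\min_{\|a\|_2\le1}\ \max_{w\in[\eta,1]^m}\big[-w^\top Ga-|\xi^\top w|\big].$$
On the right side of (7), choose $w_j=f(g_j,\xi_j)$. The min–max there is at least
$$\min_{\|a\|_2\le1}\|a\|_2\big(g^\top w-\|w\|_2\|h\|_2\big)-|\xi^\top w|.$$
By the law of large numbers, the bracket is positive whp and $\xi^\top w=o_P(m)$. Thus $F^G\ge-o_P(1)$.

We also have $-1-\|G\|_{\rm op}/\sqrt m\le F^G\le0$, so $F^G$ is bounded in $L^2$ and $\mathbb EF^G\to0$. Lemma 11, with the labels $\xi_j$, gives $\mathbb EF\to0$. Since $F\le0$, it follows that $F=o_P(1)$. By the minimax theorem, $-mF$ is the minimum in (a).

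(b) Choose $\gamma>0$ and $c\in(0,1)$ with $\lambda\,\mathbb E(\gamma+Z-t_*\xi_1)_+^2<c^2$. Take a large integer $L\ge|t_*|$, and put $\mathcal A=\Pi[-L,L]^n/\sqrt n$.

Clip the coordinates of $h$ to $[-L/2,L/2]$, apply $\Pi$, and normalize. For large $L$ this gives, whp, a unit vector $a^0\in\mathcal A$ with $h^\top a^0\ge c\sqrt n$.

By the minimax theorem, with $w$ ranging over the probability simplex,
$$\max_{a\in\mathcal A}\min_j\,(Ga+t_*\xi-\gamma\mathbf1)_j=\min_w\max_{a\in\mathcal A}w^\top(Ga+t_*\xi-\gamma\mathbf1).$$
Apply (7) with $w$ as the minimizing variable, and choose $a=a^0$ on its right side. The min–max there is at least
$$\min_w\|w\|_2\big(h^\top a^0-\|(\gamma\mathbf1-g-t_*\xi)_+\|_2\big),$$
which is positive whp. So, for the second loss, $F^G=0$ whp. Since $0\le F^G\le\gamma^6$, Lemma 11 gives $\mathbb EF\to0$. ∎

Proposition 12 gives only approximate solutions of the relevant linear programs. The next two sections turn them into exact conclusions.

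## 8. The upper bound in Theorem 4

**Proposition 13.** If $\lambda\kappa(p)>1$, then for every fixed $\theta>0$, whp no $\alpha\in\mathcal K_m$ has $s(\alpha)\ge\theta n$.

Proposition 12(a) controls the bounded coordinates of $\alpha$. As in [OT], we treat the largest coordinates separately. We do this by choosing the weights $w$ without looking at the corresponding columns.

*Proof.* It suffices to treat small $\theta$ and $\theta$-normalized $\alpha$. Since $\kappa\le1/2$, we have $m\ge2n$ for large $n$. Constants in $O(\cdot)$ below do not depend on $\theta$. We first establish three properties that hold whp.

**(i) Many scalar products are large.** *There is an absolute constant $c_1>0$ such that every $\theta$-normalized $\alpha$ has $|x_j^\top\alpha|>c_1\sqrt k$ for at least $m/4$ indices $j$.*

Take a union bound over the polyhedra of Lemma 10 and over sets of $\lceil3m/4\rceil$ rows. By Lemma 7, the failure probability is at most $16^n4^m(C_0c_1+o(1))^{m/4}$. This tends to zero for small $c_1$.

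**(ii) Uniform integrability.** *Put $\mathcal B=\{z:\|z\|_\infty\le2/\sqrt\theta,\ \|z\|_2^2\le4n\}$, and fix $\zeta\in(0,1]$. Then*
$$\sum_{j\in I}|b_j^\top z|\le14\sqrt\zeta\,m\qquad\text{for all }z\in\mathcal B\text{ and }|I|\le\zeta m.$$

By (2), $\mathbb E\exp(\pm b_j^\top z/\sqrt\zeta)\le e^{4/\zeta}$ for large $n$. So for fixed $z$, $I$ and signs, the sum $\sum_{j\in I}\pm b_j^\top z$ exceeds $7\sqrt\zeta\,m$ with probability at most $e^{-3m}$. There are at most $3^m$ signed sets $I$. The body $\mathcal B$ has a $\frac12$-net of size $5^n$ in its own norm. Since $15<e^3$, a union bound handles the net. Passing from the net to $\mathcal B$ costs a factor $2$.

**(iii) Weights that ignore a set of columns.** For $J'\subseteq[n]$, let $w^{J'}\in[\eta,1]^m$ minimize
$$\sum_{v\notin J'}\Big|\sum_jw_j\xi_jb_{jv}\Big|+\Big|\sum_jw_j\xi_j\Big|.\tag{8}$$
Choose it as a function of $\mathcal F=(\xi_j,\ x_j|_{[n]\setminus J'})_{j\le m}$. By Proposition 12(a), the minimum is $o_P(m)$ simultaneously for all $J'$.

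*For all $J\subset J'$ with $|J|=\lceil\theta n\rceil$ and $|J'\setminus J|=\lceil\sqrt\theta n\rceil$, and all sets $H=\{u>0\}$ with $u:\mathbb R^J\to\mathbb R$ affine,*
$$\Big|\sum_jw^{J'}_j\xi_j\,\mathbb 1\{x_j|_J\in H\}\Big|=O(\theta^{1/8}m).\tag{9}$$

To prove this, fix $(J,J')$ and condition on $\mathcal F$. The weights are then fixed and the rows remain independent. By Sauer's lemma, the sets $H$ cut out at most $(em/(|J|+1))^{|J|+1}$ subsets of $m$ points. By symmetrization,
$$\sup_H\Big|\sum_jw_j^{J'}\xi_j\big(\mathbb 1\{x_j|_J\in H\}-\mathbb P(x_j|_J\in H\mid\mathcal F)\big)\Big|$$
has conditional mean $O(m\sqrt{\theta\log(1/\theta)})$. By the bounded differences inequality, it is $O(\theta^{1/8}m)$ except with probability $e^{-2\theta^{1/4}m}$.

Next we compare the conditional laws with $P_0=\operatorname{Ber}(k/n)^{\otimes J}$. Put $K_j=|S_j\cap J'|$. Given $\mathcal F$, the vector $x_j|_J$ is a sample without replacement from $|J'|$ bits, of which $K_j$ are ones. By [DF], its law is within total variation distance $O(|J|/|J'|)$ of the law $\operatorname{Ber}(K_j/|J'|)^{\otimes J}$ for sampling with replacement.

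The relative entropy of the latter law from $P_0$ is at most
$$|J|\,\frac{(K_j/|J'|-k/n)^2}{(k/n)(1-k/n)}.$$
This has mean at most $|J|/|J'|=O(\sqrt\theta)$. By Pinsker's inequality, the total variation distance between the conditional law of $x_j|_J$ and $P_0$ has mean $O(\theta^{1/4})$. These distances are i.i.d. in $j$. By Hoeffding's inequality, their sum is $O(\theta^{1/8}m)$ except with probability $e^{-2\theta^{1/4}m}$.

There are $\exp(O(n\sqrt\theta\log(1/\theta)))$ pairs $(J,J')$. For small $\theta$, both estimates therefore hold whp for all pairs. The remaining term $P_0(H)\sum_jw_j^{J'}\xi_j$ is $o_P(m)$ by (8). This proves (9).

**The contradiction.** Choose $A\ge2c_1$, independently of $\theta$, so that $\zeta=29/A$ satisfies $\zeta\le1/8$ and $28\sqrt\zeta\le\eta c_1/16$. Let $\psi$ clip real numbers to $[-A,A]$. We use (ii) with this $\zeta$ and with $\zeta=1$.

Suppose $\alpha\in\mathcal K_m$ is $\theta$-normalized, with $\alpha^0$ and $J$ as in Section 6. Let $J_0$ consist of the last $\lceil\sqrt\theta n\rceil$ vertices in the order used there. Put $J'=J\cup J_0$ and $w=w^{J'}$. Let $\alpha'$ and $\alpha''$ be the restrictions of $\alpha^0$ to $[n]\setminus J$ and to $J_0$, extended by zero.

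Then $\alpha'\in\mathcal B$. Since $J_0$ carries the smallest coordinates, $\|\alpha''\|_2^2\le4|J_0|$ and $\|\alpha''\|_\infty\le3$. Hence $\alpha''\in2\theta^{1/4}\mathcal B$. Write
$$x_j^\top\alpha/\sqrt k=u_j+z_j,\qquad z_j=b_j^\top\alpha',\qquad r_j=\xi_j\big(\psi(u_j)+z_j\big).$$
Here $u_j$ is an affine function of $x_j|_J$, the same function for all $j$. We bound $\sum_jw_jr_j$ from both sides.

*Upper bound.* Since $\psi(u)=\int_{-A}^A(\mathbb 1\{u>t\}-\frac12)\,dt$, (8) and (9) give
$$\sum_jw_j\xi_j\psi(u_j)=O(A\theta^{1/8}m).$$
The vector $\alpha'-\alpha''$ is bounded and vanishes on $J'$, so by (8) it contributes $o_P(m)$ to $\sum_jw_j\xi_jz_j$. By (ii), $\alpha''$ contributes at most $28\theta^{1/4}m$. Thus
$$\sum_jw_jr_j=O(A\theta^{1/8}m).\tag{10}$$

*Lower bound.* Let $I$ be the set of $j$ with $y_j\ne\xi_j$ or $|z_j|>A/2$. By (6) and (ii), $|I|\le28m/A+o_P(m)\le\zeta m$.

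If $y_j=\xi_j$, then $\xi_j(u_j+z_j)\ge0$, because $\alpha\in\mathcal K_m$. It follows that
$$r_j\ge\min\{|u_j+z_j|,\,A/2\}\quad(j\notin I),\qquad r_j\ge-2|z_j|-A\,\mathbb 1\{y_j\ne\xi_j\}\quad(j\in I).$$
By (i) and (ii),
$$\sum_jw_jr_j\ge\eta c_1\big(\tfrac14-\zeta\big)m-28\sqrt\zeta\,m-o_P(m)\ge\frac{\eta c_1}{16}m-o_P(m).$$
The constants $\eta$, $c_1$ and $A$ do not depend on $\theta$. For small $\theta$ this contradicts (10). ∎

Apply Propositions 13 and 9 with $m_0=\lfloor(1+\delta/2)n/\kappa(p)\rfloor$. Since $\kappa(\bar p)\to\kappa(p)$, this proves the upper bound in Theorem 4.

## 9. The lower bound in Theorem 4

We show that every linear dependence among the rows is spread out. For $u\in\mathbb R^m$, let $u_1^*\ge u_2^*\ge\cdots$ be the numbers $|u_j|$ in decreasing order. Constants in this section may depend on $\lambda$.

**Lemma 14.** Put $s_0=\lfloor n/(2k^4)\rfloor$. There is a constant $C$ such that whp every $u$ with $X^\top u=0$ and $\|u\|_1=1$ satisfies
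$$\text{(a)}\quad\sum_{s\le s_0}u_s^*\le\frac{24}k,\qquad\qquad\text{(b)}\quad u_s^*\le\frac Cm\Big(\frac ms\Big)^{4/5}\quad\text{for all }s>s_0 .$$

*Proof of (a).* We may assume $s_0\ge1$. We use the expander argument of [BGIKS]. Given a list of rows, call an incidence a *repeat* if its vertex lies in an earlier row of the list.

A fixed list of $t\le2s_0$ rows has at least $6t$ repeats with probability at most
$$\binom{kt}{6t}\Big(\frac{2kt}n\Big)^{6t}\le\Big(\frac{k^2t}n\Big)^{6t}\le\Big(\frac tn\Big)^{3t}.$$
The number of repeats does not depend on the order of the list, and $\sum_{1\le t\le2s_0}\binom mt(t/n)^{3t}\to0$. So whp every list of $t\le2s_0$ rows has at most $6t$ repeats.

Order the rows by decreasing $|u_j|$, and cut them into consecutive blocks $I_1,I_2,\dots$ of size $s_0$, the last possibly shorter. Let $\Gamma$ be the set of vertices covered by $I_1$. Give each incidence of row $j$ the weight $|u_j|$.

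By summation by parts, the repeats within $I_1$ have total weight $A_1\le6$. Each later block $I_l$ has at most $12s_0$ incidences with $\Gamma$, since these are repeats in $I_1\cup I_l$. Each of them has weight at most $\|u_{I_{l-1}}\|_1/s_0$. So their total weight over all $l\ge2$ is $A_2\le12$.

For $v\in\Gamma$, the equation $\sum_{j:v\in S_j}u_j=0$ bounds the weight of the first incidence at $v$ by the total weight of the others. Summing over $\Gamma$ gives $k\|u_{I_1}\|_1-A_1\le A_1+A_2$. This proves (a).

*Proof of (b).* Let $c_0$ be a small constant. For $s\ge c_0m$, the claim follows from $u_s^*\le1/s$. For $s_0<s<c_0m$, put
$$\ell=\log(em/s),\qquad\omega=\min\{1,ks/n\},\qquad\tau=2\max\{1,\sqrt{\omega k}\}.$$
Since $s>n/(2k^4)$, we have $\ell=O(\log k)$. Taking $c_0$ small and $n$ large therefore makes both $1/\ell$ and $s\ell/(\omega n)$ as small as we wish, uniformly in $s$.

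Put $n'=\lfloor n/4\rfloor$, and define $d_j\in\{0,\pm1\}^{n'}$ by $d_{ji}=x_{j,2i-1}-x_{j,2i}$. Then $X^\top u=0$ implies $\sum_ju_jd_j=0$.

We claim that, except with probability $2e^{-s\ell}$, the following hold for every $I\subseteq[m]$ of size $s$ and every $z\in\mathbb R^I$:
$$\Big\|\sum_{j\in I}z_jd_j\Big\|_1\ge\frac{c\sqrt{\omega kns}}{\ell^2}\,\min_{j\in I}|z_j|,\tag{11}$$
$$\sum_{j\notin I}\Big(\frac{|d_j^\top\varsigma|}\tau-\ell\Big)_+\le Cs\ell,\qquad\text{where }\varsigma=\operatorname{sgn}\sum_{j\in I}z_jd_j.\tag{12}$$
Here $c>0$ is absolute, and the sign is taken coordinatewise, with $\operatorname{sgn}0=0$.

*Proof of (11).* Fix $I$ and an orthant of $\mathbb R^I$. By scaling, it suffices to consider the polyhedron $D$ of points in that orthant with all $|z_j|\ge1$.

The first $2n'$ coordinates of a row have bounded density with respect to i.i.d. $\operatorname{Ber}(k/n)$ coordinates. Indeed, at a vector of weight $i$ the density is
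$$\frac{\mathbb P(\operatorname{Bin}(n-2n',k/n)=k-i)}{\mathbb P(\operatorname{Bin}(n,k/n)=k)}=O(1).$$
At the cost of a factor $e^{O(s)}$ in probability, we may therefore take these coordinates to be i.i.d. in the rows of $I$. The $n'$ columns $(d_{ji})_{j\in I}$ are then i.i.d. Their entries are independent and symmetric, and each is nonzero with probability at least $k/n$.

Let $N$ be the number of nonzero entries in a column. By the Paley–Zygmund inequality, with probability at least $\omega/8$,
$$N\ge\max\{1,ks/(2n)\}\ge ks/(2n\omega).$$
Condition on the positions of these entries, and let $z\in D$. By Erdős's inequality [E], any open interval of length $2$ contains $\sum_jz_jd_{ji}$ with probability at most $\min\{1/2,N^{-1/2}\}$. Hence $|\sum_jz_jd_{ji}|>\sqrt N/4$ with conditional probability at least $1/2$.

Call column $i$ *large* for $z$ if $|\sum_jz_jd_{ji}|>\frac14\sqrt{ks/(2n\omega)}$. For each $z\in D$, a column is large with probability at least $\omega/16$.

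Put $N_0=\lfloor\omega n/\ell^2\rfloor$, and apply Lemma 7 in dimension $s$ to each set of $n'-N_0$ columns. Take a union bound over $I$ and the orthant. The probability that some $z$ has at most $N_0$ large columns is at most
$$e^{O(s)}\binom ms\binom n{N_0}\binom ns\Big(1-\frac\omega{16}\Big)^{n'-N_0-s}\le\exp\Big(O(s\ell)+O\Big(\frac{\omega n}\ell\Big)-\frac{\omega n}{128}\Big)\le e^{-s\ell}.$$
Outside this event, every $z$ has at least $\omega n/\ell^2$ large columns, which gives (11).

*Proof of (12).* Return to the original law, and condition on the rows in $I$. The possible vectors $\varsigma$ are the sign patterns of $n'$ linear forms in $s$ variables. There are at most $\sum_{i\le s}2^i\binom{n'}i=e^{O(s\ell)}$ of them.

Each $\varsigma$ has at most $\omega n$ nonzero entries. So $d_j^\top\varsigma=\bar x_j^\top\alpha$ for a vector $\alpha\in\{0,\pm1\}^n$ with sum zero and $\|\alpha\|_2^2\le2\omega n$. By (2), $\mathbb E\exp(|d_j^\top\varsigma|/\tau)\le2e^{1/2}<4$ for $j\notin I$. Therefore
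$$\mathbb E\exp\big((|d_j^\top\varsigma|/\tau-\ell)_+\big)\le1+4e^{-\ell}\le1+2s/m .$$
By independence and Markov's inequality, (12) fails for a given $(I,\varsigma)$ with probability at most $e^{2s-Cs\ell}$. For large $C$, a union bound proves the claim.

*Conclusion.* Since $\sum_{s\le m}e^{-s\ell}=\sum_{s\le m}(s/(em))^s\to0$, whp (11) and (12) hold for all relevant $s$. Let $I$ index the $s$ largest $|u_j|$, and take $z=u_I$. Then
$$\frac{c\sqrt{\omega kns}}{\ell^2}\,u_s^*\le\sum_{j\in I}u_jd_j^\top\varsigma=-\sum_{j\notin I}u_jd_j^\top\varsigma\le\tau\big(\ell+Cs\ell\,u_s^*\big)=O(\tau\ell),$$
because $\|u\|_1=1$ and $su_s^*\le1$. Using $1/k\le(2s/n)^{1/4}$, we obtain
$$su_s^*=O\Big(\ell^3\max\Big\{\sqrt{s/n},\ \frac1k\Big\}\Big)=O\big(\ell^3(s/m)^{1/4}\big)=O\big((s/m)^{1/5}\big).$$
This is (b). ∎

**Proof of the lower bound in Theorem 4.** Put $m=\lceil(1-\delta/2)n/\kappa(p)\rceil$, so that $\lambda\kappa(p)<1$. Take a minimizer $(\alpha,t)$ from Proposition 12(b), and put
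$$\chi_j=\big(\gamma-y_j(b_j^\top\alpha+t)\big)_+.$$
Then $\sum_j\chi_j^6=o_P(m)$. Also $\max_j\chi_j=O(\sqrt k)$, because $\|b_j\|_1\le2\sqrt k$.

Suppose the MLE exists at time $m$. The score equation gives weights $w_j>0$ with $\sum_jw_jy_jx_j=0$. Normalize them to have sum $1$. Since $\mathbf1^\top x_j=k$, we also have $\sum_jw_jy_j=0$, and hence $\sum_jw_jy_jb_j=0$. Therefore
$$0=\sum_jw_jy_j(b_j^\top\alpha+t)\ge\gamma-\sum_jw_j\chi_j .$$

Apply Lemma 14 to $u_j=w_jy_j$. Use part (a) on the $s_0$ largest weights, and part (b) with Hölder's inequality on the rest. Since $\frac45\cdot\frac65<1$,
$$\sum_jw_j\chi_j\le O(k^{-1/2})+O\Big(\Big(\frac1m\sum_j\chi_j^6\Big)^{1/6}\Big)=o_P(1).$$
This is incompatible with $\gamma>0$. So $T>m$ whp. Together with $T\ge T_1$ and $\kappa(\bar p)\to\kappa(p)$, this completes the proof of Theorem 4. ∎

## 10. Proof of Corollary 6

Two bounds on $T_1$ hold for arbitrary $\epsilon=\epsilon(n)$.

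First, $\mathbb P(T_1>m)\le2ne^{-\epsilon km/n}$ for every admissible $\beta$. Similarly, $\mathbb P(T_{\rm cov}>m)\le ne^{-km/n}$.

Second, for the homogeneous parameter, the successful groups are $\operatorname{Bin}(m,\epsilon)$ independent uniform $k$-sets. If $\epsilon m\le(1-\delta)(n/k)\log n$, the coverage bound gives $T_1>m$ whp.

(a) Combine these bounds with Theorem 4. Concavity and symmetry give $\kappa(\bar p)\ge\kappa(\epsilon)$, with equality for the homogeneous parameter.

(b) Non-existence was just shown. For existence, apply Theorem 1 with $\epsilon_j=\epsilon$. Whp $|R|\ge(1+\delta/2)\max\{n,(n/k)\log n\}$. By Theorem 5, that many independent uniform rows span $\mathbb R^n$ whp.

(c) If $k\ge\sqrt{1+\delta}\,\log n$, the first $n$ rows are linearly independent whp, by the theorem of [FKS]. That theorem covers $(1+c)\log n\le k\le n/2$ for any fixed $c>0$. Otherwise $m\ge\sqrt{1+\delta}\,n$, and $m\ge T_{\rm cov}$ whp, so Theorem 5 applies. ∎
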